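# Tensor hierarchy algebras, Borcherds superalgebras and the kinematic algebra of Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cederwall's conjecture that the tensor hierarchy algebra $S(E_4)$ and the Borcherds superalgebra $\mathcal B(E_4)$ agree at all positive levels, and we prove the same for $E_5$. We then show that $S(E_5)$ provides a kinematic Lie algebra for ten-dimensional super-Yang–Mills theory. More precisely, we construct a local, super-Poincaré covariant model of the theory with a pole-free second-order operator $b$ such that $b^2=0$ and $Qb+bQ=\Box$ hold exactly. The construction also applies to pure Yang–Mills theory in every dimension $d\ge4$.

## 1. Introduction

### 1.1 What was known

Cederwall [1] showed that the levels $\ge3$ of $\mathcal B(E_4)$ are freely generated by the coadjoint module of $E(5,10)$. This parallels the theorem of Movshev and Schwarz [7] relating $\mathcal B(E_5)$ to the ten-dimensional super-Yang–Mills multiplet. He left two problems:

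1. Prove that $S_+(E_4)\simeq\mathcal B_+(E_4)$.
2. Explain why the same superalgebras occur both in extended geometry and in super-Yang–Mills theory.

Palmkvist [2] proved that $S_+(E_n)$ is the tensor hierarchy of gauged maximal supergravity, and that it is a quotient of $\mathcal B_+(E_n)$. The quotient can be proper: for $E_8$ it is proper already at level 2. See also [4, §5.4]. For $E_4$ and $E_5$, equality was known, as far as I am aware, only at low levels.

Our answer to the second problem concerns colour–kinematics duality [11]. A *strict BV$^\Box$ algebra* is a commutative dg algebra $(\mathcal K,Q)$ of fields with an operator $b$ of degree $-1$ and order at most two, such that
$$b(1)=0,\qquad b^2=0,\qquad Qb+bQ=\Box .$$
Then $\{\alpha,\beta\}=b(\alpha\beta)-b(\alpha)\beta+\alpha\,b(\beta)$ is a Lie bracket on $\mathcal K^1$, called the kinematic bracket.

Duality-satisfying tree numerators are known to exist [19], and kinematic Lie algebras are known for self-dual Yang–Mills and Chern–Simons theory [12]. For the full theory, the best results I know are the following.

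- Reiterer [13] constructed a homotopy BV$^\Box$ structure for pure Yang–Mills theory in four dimensions. He strictified it by a cobar construction, whose elements are tensor products of fields.
- For ten-dimensional super-Yang–Mills theory, [14, 15] use the non-minimal pure spinor $b$ operator, which has poles on pure spinor space. Cederwall [16] solved $Qb+bQ=\Box$ in minimal variables.
- In general dimension the homotopy structure is known to low order. Deriving it to all orders from a strict algebra is posed as an open problem in [17]. The recent construction [18] gives an operator of order six.

### 1.2 New results

Section 2 defines a Lie superalgebra $\mathfrak n$ and a tensor hierarchy algebra $S$ in three cases: $E_4$, $E_5$ and $\mathrm{YM}_d$ with $d\ge4$. In the first two, $\mathfrak n=\mathcal B_+(E_n)$. In the third, $\mathfrak n$ is the Yang–Mills Lie algebra [9].

**Theorem A.** *In all three cases, the natural map $\mathfrak n\to S_+$ is an isomorphism.*

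So the tensor hierarchies of maximal supergravity in seven and six dimensions agree with the Borcherds superalgebras in every form degree. Together with the invariant form, this determines every level of $S$:
$$S(E_4)\simeq\mathfrak f\oplus\mathfrak f^*,\qquad S(E_5)\simeq\mathfrak f\oplus\mathbb C^{10}\oplus\mathfrak f^* .$$
These are isomorphisms of modules over level zero. Here $\mathfrak f$ is the free Lie superalgebra on the coadjoint module of $E(5,10)$, respectively on the super-Yang–Mills multiplet.

**Theorem B.** *Let $\mathcal O$ be the complex smooth functions on $\mathbb R^{10|16}$ in case $E_5$, or on $\mathbb R^d$ in case $\mathrm{YM}_d$. There are a commutative superalgebra $\mathcal R=\mathcal O\otimes\mathcal R_0$, an action $\rho$ of $S$ on $\mathcal R$ by derivations, and operators $Q,b$ on a completion $\widehat{\mathcal K}$ of $\mathcal R\otimes\Lambda S$ with the following properties.*

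1. *$(\widehat{\mathcal K},Q,b)$ is a strict BV$^\Box$ algebra.*
2. *$Q$ and $b$ are (super-)Poincaré invariant and of first order in the flat (super)covariant derivatives.*
3. *$(\widehat{\mathcal K},Q)$ is quasi-isomorphic, as a commutative dg algebra, to the colour-stripped (super-)Yang–Mills algebra $C^\bullet(\mathfrak n;\mathcal O)$. For $E_5$ it is quasi-isomorphic to the algebra of pure spinor superfields.*
4. *The kinematic bracket is*
$$\tfrac12\{f\otimes u,\,g\otimes v\}=fg\otimes[u,v]+f\rho(u)g\otimes v-g\rho(v)f\otimes u .$$

Theorem B depends on Theorem A. It needs a single algebra that has a nondegenerate invariant form, as $S$ does, and whose positive part is the algebra $\mathfrak n$ of gauge covariant derivatives.

The model has infinitely many auxiliary fields. I do not construct an invariant integral on it, so Theorem B concerns field equations and trees, and makes no claim about loops. I also do not determine the kernel of $\mathcal B_+\to S_+$ for $E_6,E_7,E_8$.

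The use of a Casimir element in Sections 3–4 follows the idea of Gabber and Kac [21]. Section 5 borrows the idea of dynamical $r$-matrices [22] and the relation between Lie algebroids and BV algebras [23].

## 2. The algebras

We work over $\mathbb C$. The irreducible module of highest weight $\nu$ is $R(\nu)$, and repeated indices are summed. A *cocycle* is a linear map to a module with
$$\gamma([x,y])=x\cdot\gamma(y)-(-1)^{|x||y|}\,y\cdot\gamma(x).$$
It is determined by its values on generators.

| case | $\mathfrak g=R_0$ | $m$ | $R_1$ | $R_{-1}\subset\operatorname{Hom}(R_1,\mathfrak g)$ |
|---|---|---|---|---|
| $E_4$ | $\mathfrak{sl}_5$ | 5 | $R(\omega_3)$, odd | $R(2\omega_1)\oplus R(\omega_3+\omega_4)$ |
| $E_5$ | $\mathfrak{so}_{10}$ | 4 | $R(\omega_5)$, odd | $R(\omega_1+\omega_5)$ |
| $\mathrm{YM}_d$ | $\mathfrak{so}_d$ | 2 | $\mathbb C^d$, even | traceless tensors of shape $(2,1)$ |

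We write $D$ for elements of $R_1$ and $\Theta$ for elements of $R_{-1}$. With $[\Theta,D]=\Theta(D)$, the space $R_{-1}\oplus\mathfrak g\oplus R_1$ is a local Lie superalgebra. Its maximal extension has free positive and negative parts [20].

The algebra $\mathfrak n=\bigoplus_{q\ge1}R_q$ is generated by $R_1$, and $q$ is called the *level*. Its relations are as follows.

**Case $E_n$.** Let $e\in R_1$ be a highest weight vector, of weight $\Lambda$. The relations are the $\mathfrak g$-module generated by $[e,e]$. They commute with $R_{-1}$; this is the supersymmetry constraint on the embedding tensor [2].

**Case $\mathrm{YM}_d$.** Let $P_a$ be an orthonormal basis and put $F_{ab}=[P_a,P_b]$. The relations are $[P_a,F_{ab}]=0$. An element of $R_{-1}$ is a traceless tensor $\Theta_{abc}=-\Theta_{acb}$ with vanishing cyclic sum. We set $\Theta(P_a)=-\frac12\Theta_{abc}M_{bc}$, where $[M_{ab},P_c]=\delta_{bc}P_a-\delta_{ac}P_b$. Then
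$$[\Theta(P_a),P_b]=\Theta_{abc}P_c,\qquad[\Theta,F_{ab}]=-\Theta_{cab}P_c. \tag{2.1}$$
Hence $[\Theta,[P_a,F_{ab}]]=(\Theta_{abc}-\Theta_{cab})F_{ac}=0$.

In each case, imposing the relations therefore gives a graded Lie superalgebra
$$\widetilde S=\mathrm{Free}(R_{-1})\oplus\mathfrak g\oplus\mathfrak n .$$
Let $I$ and $I_-$ be its largest graded ideals contained in the positive and the negative levels. The tensor hierarchy algebra is $S=\widetilde S/(I\oplus I_-)$. For $E_n$ this is the definition in [2]. By construction:

**(T)** In $S$, no nonzero element of positive level commutes with $R_{-1}$, and no nonzero element of level $\le0$ commutes with $R_1$.

Theorem A asserts that $I=0$.

Put
$$s=\lfloor m/2\rfloor,\qquad \mathfrak f=\mathfrak n_{>s},\qquad V=\mathfrak f/[\mathfrak f,\mathfrak f].$$
The quotient $\mathfrak n/\mathfrak f$ is the (super)translation algebra, and it acts on $V$. The momenta $P_a$ span the vector module $R_s$, whose highest weight we call $\varpi$. For $E_n$, $\varpi=\omega_1$. We use two known facts.

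**(F1)** *The algebra $\mathfrak f$ is free. For $E_4$ and $E_5$,*
$$V_{3+2i}=R(i\omega_1+\omega_4),\qquad V_{4+2i}=R(i\omega_1+\omega_2)\qquad(i\ge0).$$
*For $\mathrm{YM}_d$, $V_{2+i}=R((i+1)\epsilon_1+\epsilon_2)$, with a second summand $R((i+1)\epsilon_1-\epsilon_2)$ if $d=4$.*

See [1, 6] for $E_4$, [6, 7] for $E_5$, and [7, 10] for $\mathrm{YM}_d$. In particular, $R_1$ does not occur in $R_{m+1}$ for $E_5$ and $\mathrm{YM}_d$.

**(F2)** *For $E_n$ and each simple coroot $h_j$ with $\Lambda(h_j)=0$, there is $\Theta_j\in R_{-1}$ of weight $-\Lambda$ with $\Theta_j(e)=h_j$.*

These are the generators $f_{0j}$ of [1, 3], conjugated by the longest Weyl group element.

Let $\mathcal P=\bigoplus_iR(i\varpi)$. This ring is $\mathbb C[P]$ for $E_4$ and $\mathbb C[P]/(P_aP_a)$ in the other cases.

**Lemma 1.** *For each $k\ge1$, the module $V^{\otimes k}$ is torsion-free over the domain $\mathcal P^{\otimes k}$.*

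*Proof.* By (F1), $V$ is a sum of towers $\bigoplus_iR(\nu+i\varpi)$. Multiplication by $R_s$ from one step of a tower to the next is a multiple of the Cartan product.

This multiple is nonzero. For $\mathrm{YM}_d$ this holds because $V_{q+1}=R_1V_q$. For $E_n$, suppose $R_2V_q=0$. Since $R_1$ and $R_2$ commute on $V$, we get $R_2V_{\ge q}=0$. Then $V_{\ge q}$ is a finitely generated module over an exterior algebra, hence finite-dimensional, contradicting (F1).

After rescaling, each tower is therefore a $\mathcal P$-submodule of $\mathcal C=\bigoplus_\nu R(\nu)$ with its Cartan product. The ring $\mathcal C$ is the function ring of the basic affine space, so $\mathcal C^{\otimes k}$ is a domain. ∎

Let $p$ be the lowest level of $I$, with $p=\infty$ if $I=0$. Then $p\ge2$ and $[R_{-1},I_p]=0$. For $E_n$, (F2) gives
$$[\Theta_j,[e,x]]=\mu(h_j)\,x\qquad\text{for }x\in I_p\text{ of weight }\mu. \tag{2.2}$$

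**Lemma 2.** *$I_p\subset[\mathfrak f,\mathfrak f]$. Hence $p\ge6$ for $E_n$ and $p\ge4$ for $\mathrm{YM}_d$. In particular $p>m$.*

*Proof.* Otherwise $I_p$ contains a highest weight vector $x\notin[\mathfrak f,\mathfrak f]$, of weight $\mu$ say.

Define the *twist* of a vector of level $q$ and weight $\nu$ to be $q-s(\nu,\varpi)/(\varpi,\varpi)$. By (F1), the twist is at least $m/2$ on $V$, with equality on highest weight vectors. It is thus at least $m$ on $[\mathfrak f,\mathfrak f]$. So elements of $\mathfrak f$ of twist $m/2$ are determined by their images in $V$.

For $E_n$, the vector $e$ has twist $0$, and $\mu+\Lambda$ is not a highest weight of $V$. Hence $[e,x]=0$. This also holds if $p=2$, since $R_3=V_3$. By (2.2), $\mu$ is a multiple of $\Lambda$. This is false for $R_2$ and for every $V_q$.

For $\mathrm{YM}_d$, the vector $x$ is proportional to $x_{p-1}$, where $x_j=(\operatorname{ad}P_u)^jP_w$. Here $u$ has weight $\epsilon_1$, and $w$ has weight $\epsilon_2$ (or possibly $-\epsilon_2$ if $d=4$). All $x_j$ are nonzero by Lemma 1.

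Let $\bar u$ have weight $-\epsilon_1$ and satisfy $u\cdot\bar u=1$. Choose an antisymmetric $h$ that annihilates $u,\bar u$ and has $w_bh_{bc}=w_c$. Then
$$\Theta_{abc}=2\bar u_ah_{bc}-\bar u_bh_{ca}-\bar u_ch_{ab}$$
lies in $R_{-1}$. By (2.1), $[\Theta,x_1]=x_0$ and $[\Theta(P_u),x_j]=2x_j$. Induction gives $[\Theta,x_j]=(2j-1)x_{j-1}\ne0$, a contradiction. ∎

## 3. The invariant form and a cobracket

On tensor squares write
$$x'=\operatorname{ad}x\otimes1,\qquad x''=1\otimes\operatorname{ad}x,\qquad x\,\cdot=x'+x'',$$
and let $\tau$ be the flip, all with Koszul signs. For $E_n$ the next proposition is known [2, 5]. We include a proof covering all three cases.

**Proposition 3.** *There are nondegenerate tensors $\Omega_q\in S_q\otimes S_{m-q}$, $q\in\mathbb Z$, whose formal sum $\Omega$ is $S$-invariant and satisfies $\tau\Omega=(-1)^m\Omega$.*

*Proof.* By Lemma 2, $S_q=R_q$ for $0\le q\le m$. We first construct $\mathfrak g$-invariant $\Omega_q$ in this range, with the stated symmetry, such that
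$$D'\Omega_q+D''\Omega_{q+1}=0,\qquad Z_q:=\Theta'\Omega_{q+1}+\Theta''\Omega_q=0\qquad(0\le q<m). \tag{3.1}$$
By the symmetry it suffices to check $q\ge s$.

For $\mathrm{YM}_d$, take $\Omega_1=P_a\otimes P_a$ and $\Omega_2=-\frac12F_{ab}\otimes M_{ab}$. Both equations follow directly, using (2.1).

For $E_n$, the modules $R_q$ in this range are irreducible and $R_{m-q}\simeq R_q^*$. For $E_5$, start with $\Omega_2=P_a\otimes P_a$ in an orthonormal basis. For $E_4$, choose an invariant $\Omega_3\neq0$ and put $\Omega_2=-\tau\Omega_3$. The tensor $D''\Omega_3$ lies in the summand $R(\omega_3)$ of $R_3\otimes R_3$, where $\tau=1$ because $R_3$ is odd. This gives the first equation for $q=2$.

Since $R_1$ is minuscule, $R_1\otimes R_q$ is multiplicity-free. So the nonzero equivariant maps $D\mapsto D'\Omega_q$ and $D\mapsto D''\Omega_{q+1}$ are proportional. We scale the remaining $\Omega_{q+1}$ successively to satisfy the first equation.

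The first equation implies
$$D'Z_{q-1}+D''Z_q=[D,\Theta]\cdot\Omega_q=0 .$$
It therefore suffices to prove $Z_2=0$.

- For $E_4$, $Z_2$ lies in $\Lambda^2R_2=R(\omega_2)$, which does not occur in $R_{-1}$.
- For $E_5$, write $Z_1=\psi_a\otimes P_a$. Since $Z_2=\tau Z_1$, we have $(1+\tau)D'Z_1=0$. The diagonal entries give $D\gamma^a\psi_a=0$ for each fixed $a$ and all $D$. As $\gamma^a$ is invertible, $\psi_a=0$.

Now let $S^\vee$ be the coadjoint module, graded by $S^\vee_q=(S_{m-q})^*$. Both $M=S$ and $M=S^\vee$ have the following two properties, which duality exchanges.

- For $q\ge m$, $M_{q+1}=R_1M_q$, and $R_{-1}$ kills no nonzero vector of $M_{q+1}$.
- For $q\le0$, $M_{q-1}=R_{-1}M_q$, and $R_1$ kills no nonzero vector of $M_{q-1}$.

By (3.1), the $\Omega_q$ identify $S^\vee_q$ with $S_q$ for $0\le q\le m$, compatibly with the local algebra. For $q\ge m$, a sum $\sum D_iy_i\in M_{q+1}$ vanishes exactly when
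$$\sum\big(\Theta(D_i)y_i\pm D_i\Theta y_i\big)=0\quad\text{for all }\Theta .$$
This condition involves only levels $q$ and $q-1$. So the identification extends uniquely upwards, and in the same way downwards. Uniqueness gives the symmetry. ∎

Put $\Omega_{m/2}=0$ if $m$ is odd.

**Proposition 4.** *There is a cocycle $\delta:\widetilde S\to\widetilde S\otimes\widetilde S$ with*
$$\delta(\mathfrak g)=0,\qquad\delta(D)=D''\Omega_{s+1},\qquad\delta(\Theta)=\Theta'\Omega_{s+1}.$$
*For $x\in\mathfrak n$ it satisfies $\delta(x)\in\mathfrak f\otimes\mathfrak n$ and*
$$\big(1+(-1)^m\tau\big)\delta(x)+x\cdot\Omega_{m/2}=0. \tag{3.2}$$

*Proof.* On $S$, the cocycle $x\mapsto x\cdot\sum_{q>s}\Omega_q$ has these values on generators. So $\delta$ respects every defining relation of $\widetilde S$ after projection to $S\otimes S$. For the relations of the local algebra, only levels $0,\dots,3$ occur. There the projection is injective by Lemma 2.

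On the free algebra on $R_1$, the cocycle takes values in $\mathfrak f\otimes\mathfrak n$ and satisfies (3.2), because both statements hold on generators. So it sends a defining relation of $\mathfrak n$ into $\mathfrak f\otimes\mathfrak f$. Each tensor factor then has level at most 4 for $E_n$, and at most 3 for $\mathrm{YM}_d$. Again the projection is injective. ∎

Define
$$\Omega_+=\sum_{s<q\le m}\Omega_q,\qquad\Omega^0=\sum_{0\le q\le m}\Omega_q,\qquad\varepsilon(x)=\delta(x)-x\cdot\Omega_+ .$$
By (3.1), $\varepsilon(D)=-D'\Omega_m$ and $\varepsilon(\Theta)=-\Theta''\Omega_m$. Consequently
$$\varepsilon(\mathfrak n)\subset\mathfrak n_{>m}\otimes(\mathfrak g\oplus\mathfrak n),\qquad\varepsilon(\Theta)\in R_m\otimes R_{-1}. \tag{3.3}$$

**Proposition 5.** *Every $x\in I_p$ satisfies $\varepsilon(x)=-x'\Omega^0$.*

*Proof.* Since $x$ commutes with $R_{-1}$, the cocycle identity and (3.3) give
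$$\Theta\cdot\varepsilon(x)=\pm\,x'\varepsilon(\Theta)\in I\otimes\widetilde S .$$
Consider the image of $\varepsilon(x)$ in $S\otimes\widetilde S$. Its component of lowest level in the first factor is killed by every $\Theta'$, so it vanishes by (T). Hence $\varepsilon(x)\in I\otimes\widetilde S$.

Thus $y=\varepsilon(x)+x'\Omega^0$ lies in $I\otimes\widetilde S$. Equation (3.2) says that $(1+(-1)^m\tau)y=0$, so $y\in I\otimes I$. But $y$ has level $p+m<2p$. Hence $y=0$. ∎

## 4. Proof of Theorem A

Suppose $I\ne0$. Let $x\in I_p$ be a highest weight vector, of weight $\mu$.

### 4.1 The cases $E_5$ and $\mathrm{YM}_d$

Let $\beta$ be the bracket map. The cocycle $\beta\varepsilon$ restricts to an equivariant map $R_1\to R_{m+1}$, which is zero by (F1). So it vanishes on $\mathfrak n$, and Proposition 5 gives $\beta(x'\Omega^0)=0$.

Let $\Gamma^k$ be the lower central series of $\mathfrak f$, and choose $k$ with $x\in\Gamma^k\setminus\Gamma^{k+1}$. By Lemma 2, $k\ge2$. Every summand of $\Omega^0$ other than $\Omega_s=P_a\otimes P_a$ has a factor in $\mathfrak f$. Therefore
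$$[P_a,[P_a,x]]\in\Gamma^{k+1}.$$

By freeness, $\Gamma^k/\Gamma^{k+1}$ embeds in $V^{\otimes k}$. There $P_aP_a$ acts by the nonzero element $2\sum_{i<j}P_a^{(i)}P_a^{(j)}$ of $\mathcal P^{\otimes k}$. This contradicts Lemma 1.

### 4.2 The case $E_4$

Here the form is odd and gives no quadratic Casimir element. We instead study the generators of highest level that occur in $x$.

Choose bases $P_a\in R_2$ and $\xi^a\in R_3$, of weights $\epsilon_a$ and $-\epsilon_a$, with $\Omega_3=\xi^a\otimes P_a$. Then $\Lambda=-\epsilon_4-\epsilon_5$. We have $\delta(\mathfrak n)\subset\mathfrak f\otimes\mathfrak f$, and Proposition 5 reads
$$\delta(x)=(1+\tau)\,x''\Omega_+ . \tag{4.1}$$

Identify $V$ with a graded $\mathfrak g$-stable space of free generators, so that $U=U(\mathfrak f)$ is the tensor algebra on $V$. Let $\mathfrak f^n$ be the subalgebra generated by $V_{\le n}$. It contains every element of $\mathfrak f$ of level at most $n$.

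Fix a homogeneous basis $v_i$ of $V$. Any $w\in U$ without constant term is uniquely $\sum u_iv_i$. Define its *symbols* by
$$\sigma_n(w)=\sum_{v_i\in V_n}u_i\otimes v_i\in U\otimes V_n ,$$
and put $\sigma_n(y\otimes z)=\sigma_n(yz)$ on $\mathfrak f\otimes\mathfrak f$. We use two rules:

- If $u\in\mathfrak f^{n-1}$, then $\sigma_n([u,w])=u\,\sigma_n(w)$.
- If $z=\sum u_iv_i\in\mathfrak f$ and $\gamma$ is a cocycle, then $\gamma(z)=\sum u_i\cdot\gamma(v_i)$. Indeed, both sides are cocycles and they agree on $V$.

**Lemma 6.** *Let $z\in\mathfrak f^n$ be homogeneous of level $>3$, with $\sigma_n(z)=\sum u_i\otimes v_i$.*

**(a)** *If $\sigma_n(z)=0$, then $z\in\mathfrak f^{n-1}$.*

**(b)** *If $y\in R_j$ with $j=1,2$, then $[z,y]\in\mathfrak f^{n+j}$ and $\sigma_{n+j}[z,y]=\pm\sum u_i\otimes yv_i$.*

**(c)** *$\sigma_{n+2}[z,\Theta]\in U\otimes[\Theta,R_3]V$.*

**(d)** *$\sigma_{n+2}\big(\delta(z)-z''\Omega_3\big)=\pm\sum[u_i,\xi^a]\otimes P_av_i$.*

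*Proof.* For (a), apply the second rule to the derivation counting letters from $V_n$. For (b), apply both rules to the cocycle $z\mapsto[z,y]$.

For (c), use the cocycle $z\mapsto[z,\Theta]$. Generators of level at least 4 contribute elements of $\mathfrak f^n$. A generator $\xi\in V_3$ contributes terms $u\cdot[v,P]$ with $u\in U(\mathfrak f^n)$, $v\in V_{\le n}$ and $P=[\xi,\Theta]$. Their symbols have the stated form.

For (d), let $v\in V_{\le n}$. Then $\delta(v)\in\mathfrak f\otimes\mathfrak f$ has level at most $n+5$. It contributes to $\sigma_{n+2}$ only if $v\in V_n$, and only through its component in $R_3\otimes\mathfrak f$. By (3.3), that component is $v''\Omega_3$. Hence
$$\sigma_{n+2}\,\delta(z)=-(-1)^n\sum u_i\xi^a\otimes P_av_i,$$
$$\sigma_{n+2}(z''\Omega_3)=-(-1)^{|z|}\sum\xi^au_i\otimes P_av_i .$$
Subtract, using $|z|=|u_i|+n$. ∎

Let $\Bbbk=\mathbb C(P_1,\dots,P_5)$. By Lemma 1, $V$ embeds in $V_\Bbbk=\Bbbk\otimes_{\mathcal P}V$. Put $\zeta=\xi^aP_a\in U\otimes\Bbbk$.

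**Lemma 7.** *If the expression in (d) vanishes and $\sigma_n(z)\ne0$, then $\sigma_n(z)=\zeta^kg$ with $k$ even and $g\in V_\Bbbk$. In particular, $z$ has level $n+3k$.*

*Proof.* Expand $\sigma_n(z)$ in a basis of $V_\Bbbk$. Each coefficient supercommutes with $\zeta$, which is an odd free generator of $U\otimes\Bbbk$. In a free associative algebra, an element of length $k\ge1$ satisfying $u\zeta=\pm\zeta u$ is divisible by $\zeta$ on the left. By induction it is a multiple of $\zeta^k$. Supercommutation forces $k$ to be even. ∎

Let $N$ be minimal with $x\in\mathfrak f^N$, so that $\sigma_N(x)\ne0$.

**Case $N=3$.** Write $x=u_a\xi^a$, where the $u_a$ have length $k\ge1$. Write $\Omega_5=\sum v^i\otimes t_i$ with $v^i\in V_5$ and $t_i\in\mathfrak g$. Equation (4.1) and (d) give
$$[u_a,\xi^b]\otimes P_b\xi^a=\pm\sum[x,t_i]\otimes v^i .$$
For $a<b$, take the component of weight $\epsilon_b-\epsilon_a$ in the second factor. The corresponding $t_i$ is a raising operator and kills $x$. Hence $[u_a,\xi^b]=0$.

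It follows that $u_1=u_2=u_3=0$. Moreover, either $u_4=0$, or $u_4$ is a multiple of $(\xi^5)^k$ with $k$ even. As in (a), $x$ then involves only $\xi^4$ and $\xi^5$, with degrees $(0,k+1)$ or $(1,k)$. The two degrees differ, so $\mu(h_4)\ne0$.

On the other hand, $[e,\xi^4]=[e,\xi^5]=0$ for weight reasons. So $[e,x]=0$, which contradicts (2.2).

**Case $N\ge4$.** By (4.1) and (b), the second tensor factors of $\delta(x)-x''\Omega_3$ lie in $\mathfrak f^{N+1}$. So its symbol $\sigma_{N+2}$ vanishes, and Lemma 7 gives
$$\sigma_N(x)=\zeta^kg,\qquad p=N+3k .$$
Here $k$ is even, and $k\neq0$ by Lemma 2.

Since $\zeta$ is $\mathfrak g$-invariant, $g$ has weight $\mu$ and is killed by the raising operators. The coefficient of $(\xi^1)^k$ in $\sigma_N(x)$ is $P_1^kg$, which is therefore a highest weight vector of $V_N$. Its weight is $\mu+k\omega_1$, and $\mu$ is dominant. By (F1),
$$N\ge3+2k\ge7,\qquad\mu(h_j)=1\ \text{ for }j=2\text{ or }j=4 .$$
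Fix this $j$.

Put $z=[e,x]$. We claim that $z\in\mathfrak f^{N-2}$.

First, $e$ kills every highest weight vector of $V$, because no highest weight of $V$ involves $\omega_3$. Hence $eg=0$, and (b) and (a) give $z\in\mathfrak f^N$.

Next, (3.1) gives $e\cdot\Omega_+=\delta(e)+e'\Omega_5$, and (3.2) gives $\tau\delta(e)=\delta(e)$. The cocycle identity and (4.1) therefore yield
$$\delta(z)=(1+\tau)\big(z''\Omega_++(-1)^{|x|}x''e'\Omega_5\big).$$
Let $n$ be $N$ or $N-1$, and suppose $z\in\mathfrak f^n$. The second tensor factors of $\delta(z)-z''\Omega_3$ lie in
$$[z,R_1],\qquad[z,\mathfrak g],\qquad[x,\mathfrak g],\qquad R_3,\dots,R_6 .$$
All of these are contained in $\mathfrak f^{n+1}$. So the expression in (d) vanishes. The level of $z$ minus $n$ is $3k+1$ or $3k+2$, so Lemma 7 forces $\sigma_n(z)=0$. Using this for $n=N$ and then for $n=N-1$ proves the claim.

Finally, $\Theta_j$ has weight $\epsilon_4+\epsilon_5$, so $[\Theta_j,R_3]$ lies in the span of $P_4,P_5$. By (2.2), $x=[\Theta_j,z]$. Part (c) gives
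$$\sigma_N(x)\in U\otimes(P_4V_{N-2}+P_5V_{N-2}).$$
Every weight of $P_4V_{N-2}+P_5V_{N-2}$ is strictly below the highest weight of $V_N$. But $\sigma_N(x)$ has the highest weight vector $P_1^kg$ as a coefficient. This contradiction completes the proof of Theorem A. ∎

We record a consequence.

**(Z)** *No nonzero element of $S$ or of $S\otimes S$ is invariant under $R_1$.*

For $S$, use (T) in levels $\le0$ and irreducibility in levels $1,\dots,s$. In higher levels, use that the free algebra $\mathfrak f$ has trivial centre. For $S\otimes S$, apply this to the component of highest level in the first factor.

## 5. Proof of Theorem B

Now $S$ is of type $E_5$ or $\mathrm{YM}_d$. The inverse $\langle\,,\rangle$ of $\Omega$ is an even, supersymmetric, invariant form. We write formulas as for ordinary Lie algebras; the Koszul rule supplies the signs due to parity. Commutators of operators are graded by cohomological degree.

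Decompose $S=\mathfrak l\oplus\mathfrak m\oplus\mathfrak u$, where
$$\mathfrak l=S_{\le0},\qquad\mathfrak m=\bigoplus_{0<q<m}S_q,\qquad\mathfrak u=S_{\ge m}.$$
Then $\mathfrak l$ and $\mathfrak u$ are isotropic and dual, and $\mathfrak l^\perp=\mathfrak l\oplus\mathfrak m$. By Theorem A, $\mathfrak m\oplus\mathfrak u=\mathfrak n$.

The algebra $\mathfrak n$ acts on $\mathcal O$ through $\mathfrak n/\mathfrak f$ by the flat (super)covariant derivatives $\partial_x$. We put $\Box=\partial_{P_a}\partial_{P_a}$.

### 5.1 The algebra and the boundary operator

Let $\mathcal R_0=\bigoplus_j(U(\mathfrak l)_{-j})^*$. This is the algebra of functions on the formal group $L$ of $\mathfrak l$ that are power series along $\mathfrak g$ and polynomial along $S_{<0}$. Let $l$ be the tautological point of $L$.

The algebra $\mathcal R=\mathcal O\otimes\mathcal R_0$ is a submodule of the coinduced module $\operatorname{Hom}_{\mathfrak n}(U(S),\mathcal O)$, on which $(\rho(v)f)(u)=f(uv)$. Explicitly,
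$$\rho(v)=\partial_{(\operatorname{Ad}_lv)_{\mathfrak n}}+\rho_0(v),\qquad\rho_0(v)\,l=(\operatorname{Ad}_lv)_{\mathfrak l}\;l, \tag{5.1}$$
where $\rho_0$ acts only on $\mathcal R_0$.

Put $\mathcal K=\mathcal R\otimes\Lambda S$ and $\mathcal K_0=\mathcal R_0\otimes\Lambda S$. Write $\hat v\in\mathcal K^1$ for the generator corresponding to $v\in S$. Let $\mathcal L_v$ be the derivation with $\mathcal L_vf=\rho(v)f$ and $\mathcal L_v\hat u=\widehat{[v,u]}$.

Let $b_0$ be the Chevalley–Eilenberg *boundary* operator, normalised by
$$b_0\mathcal R=0,\qquad[b_0,\hat v]=\mathcal L_v .$$
It has order two and squares to zero. Its bracket on $\mathcal K^1$ is the right-hand side of the formula in Theorem B(4).

We use $S$-valued one-forms, meaning elements of $\prod_q\mathcal K^1\otimes S_q$. Let $J$ be the one with $\langle v,J\rangle=\hat v$ for all $v$. It satisfies $\mathcal L_vJ=-[v,J]$.

Every $t\in\mathcal K^2$ equals $\frac12\langle J,HJ\rangle$ for a finite skew matrix $H$ over $\mathcal R$. Since $b_0$ has order two,
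$$[b_0,t]=X_t+b_0(t), \tag{5.2}$$
where $X_t$ is a derivation. Evaluating on generators gives
$$X_tf=\rho(HJ)f,\qquad X_t\hat v=\mathcal L_vt .$$

### 5.2 The differential

Let $\kappa$ act on $S_q$ by $\exp(2\pi iq/m)$. It is an automorphism of $S$, it preserves the form, and it fixes no nonzero vector of $\mathfrak m$.

Let $G$ be the orthogonal operator induced by $\operatorname{Ad}_l$ on $\mathfrak m\simeq\mathfrak l^\perp/\mathfrak l$. It is block triangular, and its diagonal blocks are power series on $\mathfrak g$ with constant term 1. So $1-\kappa G$ is invertible over $\mathcal R_0$. Define
$$T=1\text{ on }\mathfrak l,\qquad T=(1-\kappa G)^{-1}\text{ on }\mathfrak m,\qquad T=0\text{ on }\mathfrak u .$$
Since $\kappa G$ is orthogonal, $T+T^*=1$. Thus $K=T-\frac12$ is skew.

Put
$$A=TJ,\qquad B=(T-1)J,\qquad c=\kappa^{-1}B,\qquad\eta=A-\operatorname{Ad}_l^{-1}\bar c,$$
where $\bar c$ is the $\mathfrak m$-component of $c$. On $\mathfrak m$ we have $T-1=\kappa GT$, so $\bar c=GA_{\mathfrak m}$. Hence $c$ is $\mathfrak n$-valued and $\eta$ is $\mathfrak l$-valued.

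Conversely, $J=\eta+\operatorname{Ad}_l^{-1}\bar c-\kappa c$. So the components of $c$ and $\eta$ form an $\mathcal R$-basis of $\mathcal K^1$. Define a derivation $Q$ by
$$Qf=\rho(\eta)f+\partial_cf,\qquad Q\eta=-\tfrac12[\eta,\eta],\qquad Qc=-\tfrac12[c,c].$$
Then
$$(\mathcal K,Q)=\mathrm{dR}(L)\otimes\big(\mathcal O\otimes\Lambda\mathfrak n^*\big), \tag{5.3}$$
the tensor product of the de Rham algebra of $L$ and a Chevalley–Eilenberg cochain algebra. Here $\mathfrak n^*$ is the graded dual. In particular, $Q^2=0$.

Let $r=\frac12\langle J,KJ\rangle$. This is an infinite sum. Such sums are read coefficientwise in the monomials $\hat u\hat v$.

**Lemma 8.** *$Qf=\rho(TJ)f$ and $Q\hat v=\mathcal L_vr$.*

*Proof.* By (5.1), $\rho(\operatorname{Ad}_l^{-1}\bar c)=\partial_{\bar c}=\partial_c$. This gives the first formula.

The form $B=\kappa c$ is flat. Since $Ql=l\eta$, the form $A$ is the gauge transform of $\bar c$ by $l$. Therefore
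$$QA+\tfrac12[A,A]=\Phi:=\tfrac12\operatorname{Ad}_l^{-1}[\bar c,\bar c]_{\mathfrak u}.$$
As $J=A-B$ and $KJ=\frac12(A+B)$, we obtain
$$Q\hat v=\langle v,\Phi\rangle-\langle v,[J,KJ]\rangle .$$

Let a dot denote the action of $\rho(v)$ on matrix entries. Skewness of $K$ gives
$$\mathcal L_vr=\tfrac12\langle J,\dot TJ\rangle-\langle v,[J,KJ]\rangle .$$
Put $z=(\operatorname{Ad}_lv)_{\mathfrak l}$. By (5.1), $\dot GG^{-1}$ is the action of $z$ on $\mathfrak l^\perp/\mathfrak l$. Also $\dot T=T\kappa\dot GT$ on $\mathfrak m$, and $T^*J=-B$. Hence
$$\langle J,\dot TJ\rangle=-\langle\kappa\bar c,\kappa\dot GG^{-1}\bar c\rangle=-\langle\bar c,[z,\bar c]\rangle=\langle z,[\bar c,\bar c]\rangle=2\langle v,\Phi\rangle .$$
This proves the second formula. ∎

### 5.3 The wave operator

Split $K=K_0+K_1$, where $K_0=\frac12(\mathrm{pr}_{\mathfrak l}-\mathrm{pr}_{\mathfrak u})$ and $K_1$ is supported on $\mathfrak m$. Correspondingly $r=r_0+r_1$. The part $r_0$ has constant coefficients, and $r_1\in\mathcal K_0^2$ is a finite sum. Put $w=b_0(r_1)\in\mathcal K_0^1$.

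**Lemma 9.** *$[Q+w,\,b_0]=\frac12\Box$.*

*Proof.* Let $Q_0=Q-X_{r_1}$. By (5.2), $Q+w=Q_0+[b_0,r_1]$. Since $b_0^2=0$, it suffices to compute $Y=[Q_0,b_0]$.

Put $T_0=\frac12+K_0$. By Lemma 8,
$$Q_0f=\rho(T_0J)f,\qquad Q_0\hat v=t_v:=\mathcal L_vr_0=\tfrac12\langle J,[\operatorname{ad}v,K_0]J\rangle\in\Lambda^2S .$$
We have $[\mathcal L_v,Q_0]=X_{t_v}$. Indeed, both derivations send $f$ to $\rho([\operatorname{ad}v,K_0]J)f$ and send $\hat u$ to $\mathcal L_ut_v$. Hence
$$[Y,\hat v]=[Q_0,\mathcal L_v]+[b_0,t_v]=b_0(t_v).$$

The map $\Delta:v\mapsto b_0(t_v)$ is a derivation of $S$. It raises the level by $m$ and kills $\mathfrak g$, so it is $\mathfrak g$-equivariant. It kills $R_1$, because $R_1$ does not occur in $R_{m+1}$. Then $\Delta\Theta$ commutes with $R_1$, so $\Delta\Theta=0$ by (Z). Thus $\Delta=0$.

So $Y$ commutes with every $\hat v$. It also commutes with $b_0$, and hence with every $\mathcal L_v$. It remains to compute $Y$ on $\mathcal R$.

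For dual bases $y_i,y^i$ of $S$, we have the finite sum $Yf=\sum\rho(y^i)\rho(T_0y_i)f$. Evaluate it at $1\in U(S)$. Terms with $y_i\in\mathfrak l$ vanish, because $y^i\in\mathfrak u$ acts trivially on $\mathcal O$. Among the terms from $\mathfrak m$, only the momenta survive. Thus $(Yf)(1)=\frac12\Box f(1)$.

Both $Y$ and $\Box$ commute with $\rho(S)$. Hence $Yf=\frac12\Box f$ on all of $U(S)$. ∎

Grade $\mathcal K_0$ by level: $\hat v$ has the level of $v$, and $(U(\mathfrak l)_{-j})^*$ has level $j$. On $\mathcal K_0$, the operator $b_0$ preserves the level and $Q$ raises it by $m$. The element $w$ has level $m$. All our constructions are equivariant for the action of $\mathfrak g$ induced by its adjoint action on $S$.

**Lemma 10.** *$w=Q\varphi$ for a $\mathfrak g$-invariant power series $\varphi$ on $\mathfrak g$ without constant term.*

*Proof.* By Lemma 9, $(Q+w)^2$ commutes with $b_0$. This square is multiplication by $Qw$. It therefore commutes with $\mathcal L_v=[b_0,\hat v]$, so $\mathcal L_v(Qw)=0$ for all $v$.

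For $v\in\mathfrak n$, the vector field $\rho_0(v)$ vanishes at $l=1$. So the value of $Qw$ at $l=1$ is an $\mathfrak n$-invariant element of $\Lambda^2S$, and it vanishes by (Z). Invariance under $\mathfrak l$ now gives $Qw=0$.

The complex $\mathrm{dR}(L)$ is the levelwise dual of the standard resolution $U(\mathfrak l)\otimes\Lambda\mathfrak l$ of $\mathbb C$. So (5.3) gives $H^1(\mathcal K_0)=H^1(\mathfrak n)=R_1^*$. This module has no invariant vectors, while $w$ is invariant. Hence $w=Q\varphi$.

Normalise $\varphi$ to vanish at $l=1$. It is then unique, hence invariant and of level zero. The level-zero part of $\mathcal R_0$ consists of the power series on $\mathfrak g$. ∎

Since $Q+w=\exp(-\varphi)\,Q\,\exp(\varphi)$, the operator
$$b=2\exp(\varphi)\,b_0\,\exp(-\varphi)$$
satisfies $b^2=0$ and $[Q,b]=\Box$. It differs from $2b_0$ by a derivation. So it has order two and gives the bracket in Theorem B(4).

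By (5.1) and (5.3), both $Q$ and $b$ have the form
$$1\otimes Y_0+\sum_x\partial_x\otimes Y_x .$$
Here $x$ runs through a homogeneous basis of $\mathfrak n/\mathfrak f$, and the $Y$'s are homogeneous operators on $\mathcal K_0$. Such operators commute with the (super)translations. They are also Lorentz invariant by construction.

### 5.4 Comparison with gauge theory

Let $\widehat{\mathcal K}^k$ consist of the series $\sum_{j\le j_0}a_j$, where $a_j$ lies in $\mathcal O$ tensored with the level-$j$ part of $\mathcal K_0^k$. The product extends to these series. So do $Q$ and $b$, since they shift the level by bounded amounts. This proves parts 1, 2 and 4 of Theorem B.

The completion of the second factor in (5.3) is the full cochain algebra $C^\bullet(\mathfrak n;\mathcal O)=\operatorname{Hom}(\Lambda^\bullet\mathfrak n,\mathcal O)$. A homogeneous contracting homotopy of $\mathrm{dR}(L)$ extends to the completion. So setting $l=1$ and $\eta=0$ gives a quasi-isomorphism of commutative dg algebras
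$$\pi:\widehat{\mathcal K}\to C^\bullet(\mathfrak n;\mathcal O),$$
split by the inclusion.

This cochain algebra describes the nonlinear theory. Let $\mathfrak c$ be a colour Lie algebra. An element $\Psi\in C^1(\mathfrak n;\mathcal O)\otimes\mathfrak c$ satisfies $Q\Psi+\frac12[\Psi,\Psi]=0$ exactly when $x\mapsto\nabla_x=\partial_x+\Psi(x)$ is a homomorphism. By the presentation of $\mathfrak n$, these homomorphisms correspond bijectively to solutions of
$$[\nabla_a,[\nabla_a,\nabla_b]]=0$$
for $\mathrm{YM}_d$, and of
$$(\lambda^\alpha\nabla_\alpha)^2=0\quad\text{for all pure spinors }\lambda$$
for $E_5$. These are the Yang–Mills and the ten-dimensional super-Yang–Mills equations.

The complex $C^\bullet(\mathfrak n;\mathcal O)$ computes $\operatorname{Ext}_{U(\mathfrak n)}(\mathbb C,\mathcal O)$. For $\mathrm{YM}_d$, the Koszul resolution of [9] shows that it is quasi-isomorphic to the usual complex $\mathcal O\to\mathcal O^d\to\mathcal O^d\to\mathcal O$ of ghosts, fields and antifields.

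For $E_5$, the pure spinor ring is Koszul with dual $U(\mathfrak n)$ [8]. The inclusion of the Koszul resolution in the Chevalley–Eilenberg resolution therefore induces a quasi-isomorphism
$$C^\bullet(\mathfrak n;\mathcal O)\to\big(\mathcal O\otimes\mathbb C[\lambda]/(\lambda\gamma^a\lambda),\ \lambda^\alpha D_\alpha\big).$$
It is the algebra map sending $c_1$ to $\lambda$ and $c_q$ to $0$ for $q\ge2$. This proves part 3 and completes the proof of Theorem B. ∎

## 6. Kinematic numerators

We spell out the consequence for colour–kinematics duality. The passage from a BV$^\Box$ algebra to numerators is standard [13, 14, 15].

Let $\psi_1,\dots,\psi_n$ be plane-wave solutions of the linearised equations, with nonzero null momenta $k_i$. Regard them as cocycles in $C^1(\mathfrak n;\mathcal O)\subset\widehat{\mathcal K}^1$, giving fermionic states Grassmann coefficients. Assume that no sum of two or more of the $k_i$ is null. Choose colours $t_i\in\mathfrak c$, and discard terms in which a label repeats.

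For a rooted binary tree $\Gamma$ with distinctly labelled leaves, let $n_\Gamma$ be the nested kinematic bracket of the $\psi_i$. Let $c_\Gamma$ be the nested colour bracket of the $t_i$. For a vertex $v$, let $k_v$ be the total momentum of the leaves above it.

**Corollary C.** *Every component of $n_\Gamma$ is polynomial in the momenta and multilinear in the wave functions. The $n_\Gamma$ satisfy all antisymmetry and Jacobi relations, with the root off shell. The sum*
$$\Psi=\sum_\Gamma\frac{n_\Gamma\otimes c_\Gamma}{\prod_vk_v^2}$$
*satisfies $Q\Psi+\frac12[\Psi,\Psi]=0$. Hence $\pi\Psi$ solves the nonlinear (super-)Yang–Mills equations.*

*Proof.* The first two assertions follow from Theorem B(2) and (4).

We have $Qb\psi_i=\Box\psi_i=0$. A closed element of degree zero is constant, and $k_i\ne0$, so $b\psi_i=0$. By induction every $n_\Gamma$ is $b$-closed, and $\{n_{\Gamma_1},n_{\Gamma_2}\}=b(n_{\Gamma_1}n_{\Gamma_2})$.

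On multiparticle terms put $H=-b/\Box=b/k^2$. Then
$$\Psi=\sum_i\psi_i\otimes t_i+\tfrac12H[\Psi,\Psi].$$
Since $[Q,H]=-1$, the curvature $\mathcal F=Q\Psi+\frac12[\Psi,\Psi]$ satisfies $\mathcal F=-H[\mathcal F,\Psi]$. Induction on the number of particles gives $\mathcal F=0$. ∎
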